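\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Essential self-adjointness of degenerate diffusion operators\\
from a single test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H=-\dv(C\nabla)$ on $C_c^\infty(\Omega)$, where $C$ behaves like
$\dist(\cdot,\partial\Omega)^\delta$ near a boundary of dimension $d_H$.
Robinson proved, for three classes of domains in $\R^d$, that $H$ is essentially
self-adjoint if $\delta>2-(d-d_H)/2$. The known proofs rest on a weighted Hardy
inequality with sharp constant. We give a proof of less than a page, in which the
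equation $(H^*+1)u=0$ is tested against a cutoff of $u/(1+|u|)+tu$. It needs only
an upper bound on $C$ and an upper bound on the volume of boundary layers. It also
covers rough boundaries and the critical value $\delta=2-(d-d_H)/2$.
\end{abstract}

\section{Introduction}

Throughout, $\Omega\subsetneq\R^d$ is a nonempty open set, possibly unbounded, with
boundary $\Gamma$. We write $\rho(x)=\dist(x,\Gamma)$, and $d_H$ for the Hausdorff
dimension of $\Gamma$. A \emph{boundary layer} is a set
$\{x\in\Omega:\rho(x)<r\}$ with $r>0$. The matrix $C(x)$ is real, symmetric and
positive definite for every $x\in\Omega$, and its entries are bounded and locally
Lipschitz in $\Omega$. We put $|\xi|_C^2=C\xi\cdot\xi$ and consider the
nonnegative symmetric operator
\[
H=-\dv(C\nabla),\qquad D(H)=C_c^\infty(\Omega)\subset L^2(\Omega).
\]
Our purpose is to give a simple proof of the main theorem of \cite{R1}.

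\begin{theoremA}[Robinson {\cite[Theorem 3.1]{R1}}]
Let $\Omega$ be a $C^2$-domain, or $\R^d\setminus\{0\}$, or
$\R^d\setminus\overline\Pi$, where $\Pi$ is a convex $C^2$-domain in a subspace
$\R^m$ with $1\le m\le d-1$. Let $\delta\ge0$. Suppose that on some boundary layer
there is a bounded Lipschitz function $a$, with $\inf a>0$, such that
\begin{equation}\label{asym}
\lim_{r\to0}\ \sup_{\rho(x)<r}\|\rho(x)^{-\delta}C(x)-a(x)I\|=0,
\end{equation}
and that $\rho^{1-\delta}(\dv C)\cdot\nabla\rho$ is bounded on this layer.
If $\delta>2-(d-d_H)/2$, then $H$ is essentially self-adjoint.
\end{theoremA}

\subsection*{Previous proofs}

The proof in \cite{R1} estimates the Hessian of $\rho$ in each geometry, derives a
weighted Hardy inequality with asymptotically sharp constant, and upgrades it to a
Rellich inequality on the domain of the Friedrichs extension. It then approximates
in the graph norm with twice differentiable cutoffs.

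The simplest proof we know of is Robinson's later one \cite{R2}. It develops the
method that Nenciu and Nenciu \cite{NN1} had used for bounded domains, and
replaces the Rellich inequality by an Agmon estimate. It yields essential
self-adjointness when $(2-\delta)/2<b_\delta$, where $b_\delta$ is the best
constant in the weighted Hardy inequality near $\Gamma$. To obtain Theorem~A one
must still prove that inequality, with $b_\delta=(d-d_H+\delta-2)/2$, in each
geometry. Further classes, including $C^{1,1}$-domains, are treated in \cite{R3}.
For rough boundaries the threshold given by this method can be arbitrarily close
to $2$; see \cite{R2}.

The critical value $\delta=2-(d-d_H)/2$ was left open in \cite{R1}. For bounded
$C^2$-domains, Nenciu and Nenciu \cite{NN2} reach it by means of a logarithmically
improved Hardy inequality, under conditions on the derivatives of $C$. They also
allow drifts, potentials and variable exponents, which we do not consider.

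\subsection*{What is new}

We prove the following statement directly. Write $|E|$ for Lebesgue measure and
\[
L_{\eps,R}=\{x\in\Omega:\ \rho(x)<\eps,\ |x|<R\}.
\]

\begin{theorem}\label{main}
Let $\delta\ge0$ and $k>0$. Suppose that there are finite constants $M$ and $K_R$
such that
\begin{equation}\label{hyp}
C\le M\min\{1,\rho^\delta\}\,I\quad\text{on }\Omega,\qquad\quad
|L_{\eps,R}|\le K_R\,\eps^k\quad(0<\eps<1,\ R>0).
\end{equation}
If $\delta\ge 2-k/2$, then $H$ is essentially self-adjoint.
\end{theorem}

Theorem~A follows on taking $k=d-d_H$ (Section~\ref{sA}). The proof of
Theorem~\ref{main} consists of choosing one test function and completing a square.
It uses no Hardy or Rellich inequality, no Agmon weight and no second derivative of
$\rho$, and it does not distinguish between geometries.

The result is also stronger than Theorem~A. It includes the critical value, it
drops the condition on $\dv C$, and it replaces \eqref{asym} by an upper bound. It
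applies to Lipschitz domains and to Ahlfors regular boundaries. For these domains it
proves the sufficiency of the condition $\delta\ge2-(d-d_H)/2$ proposed in the
introduction of \cite{R1}. To our knowledge this is new.

Robinson also proved a converse for $C^2$-domains \cite[Theorem 3.2]{R1}.
Section~\ref{sconv}, which is independent of the main proof, gives a short proof of
that as well.

\subsection*{Sources of the idea}

Test functions of the form $\eta^2F(u)$ are classical in the work of Moser and
Serrin on regularity and removable singularities; see \cite{S}. The choice $F(s)=s$
is the standard self-adjointness argument of Wienholtz, which covers $\delta\ge2$
(see \cite[Section 2]{R2}). The choice $F(s)=\operatorname{sgn}s$ corresponds to
Kato's inequality \cite{K}.

Pigola, Valtorta and Veronelli \cite{PVV} used a volume bound as in \eqref{hyp},
with $k=4$, for the Laplacian on a complete manifold with a compact set removed.
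This corresponds to $\delta=0$. Bisterzo and Veronelli \cite{BV} added potentials,
combining $L^p$ Caccioppoli inequalities with H\"older's inequality and a separate
reduction to compactly supported subsolutions. See \cite{HMS,BLV} for
Hausdorff-measure conditions in that setting. Like \cite{PVV,BV}, we play the small
volume of a layer against the integrability of $u$. Our contribution is to apply
this to degenerate coefficients, with an $F$ that handles the boundary, infinity
and the critical exponent in one estimate.

\section{Proof of Theorem \ref{main}}

A nonnegative symmetric operator $H$ is essentially self-adjoint if and only if
$\ker(H^*+1)=\{0\}$ \cite[Theorem X.26]{RS}. So let $u\in L^2(\Omega)$ satisfy
$(H^*+1)u=0$. Since $C$ is real, we may assume that $u$ is real. By standard
interior regularity (proved in the Appendix for completeness),
$u\in W^{1,2}_{\rm loc}(\Omega)$. Hence
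\begin{equation}\label{weak}
\int_\Omega\big(C\nabla u\cdot\nabla\varphi+u\varphi\big)=0
\end{equation}
for every $\varphi\in W^{1,2}(\Omega)$ with compact support in $\Omega$. We show
that $u=0$.

\medskip\noindent\emph{The test function.}
For $0<t\le1$, $0<\eps<1$ and $R>0$, put
\[
F(s)=\frac{s}{1+|s|}+ts,\qquad
\eta(x)=\min\Big\{1,\ \Big(\frac{2\rho(x)}{\eps}-1\Big)_+,\
\Big(2-\frac{2|x|}{R}\Big)_+\Big\}.
\]
Then $F'(s)=(1+|s|)^{-2}+t$ and $F(s)^2\le 2s^2(1+|s|)^{-2}+2t^2s^2$. Using
$t^2\le t$ for the first bound and $F'\ge t$ for the second, we get
\begin{equation}\label{F}
\frac{F(s)^2}{F'(s)}\le 2s^2,\qquad\qquad
\frac{F(s)^2}{F'(s)}\le 2\Big(\frac1t+ts^2\Big).
\end{equation}
The function $\eta$ is Lipschitz with compact support in $\Omega$. Write
$L=L_{\eps,R}$. Since $|\nabla\rho|\le1$, at almost every $x$ either
$|\nabla\eta|\le2/R$, or else $x\in L$ and $|\nabla\eta|\le2/\eps$. By \eqref{hyp}
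and the inequality $\eps^{\delta-2}\le\eps^{-k/2}$,
\begin{equation}\label{eta}
|\nabla\eta|_C^2\le 4M\big(R^{-2}+\eps^{-k/2}\,\mathbf 1_L\big).
\end{equation}

\medskip\noindent\emph{The estimate.}
As $F'$ is continuous and bounded, we may take $\varphi=\eta^2F(u)$ in
\eqref{weak}. Completing the square gives
\[
\int_\Omega\eta^2\,uF(u)
=-\int_\Omega\Big(\eta^2F'(u)\,|\nabla u|_C^2
+2\eta F(u)\,C\nabla u\cdot\nabla\eta\Big)
\le\int_\Omega\frac{F(u)^2}{F'(u)}\,|\nabla\eta|_C^2 .
\]
On the left, $uF(u)\ge u^2/(1+|u|)$. On the right, insert \eqref{eta}, and use the
first bound of \eqref{F} for its first term and the second bound for its second
term. Since $|L|\le K_R\eps^k$,
\begin{equation}\label{key}
\int_\Omega\frac{\eta^2u^2}{1+|u|}
\le 8M\bigg(\frac{\|u\|_2^2}{R^2}+K_R\,\frac{\eps^{k/2}}{t}
+\frac{t}{\eps^{k/2}}\int_{L}u^2\bigg).
\end{equation}

\medskip\noindent\emph{The limit.}
Fix $R$ and $N>0$, and take $t=N\eps^{k/2}$, which is at most $1$ for small $\eps$.
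Let $\eps\to0$. Then $\int_Lu^2\to0$, because $u\in L^2$ and $|L|\to0$. Also
$\eta\to1$ pointwise on $\Omega\cap\{|x|<R/2\}$. So \eqref{key} and Fatou's lemma
give
\[
\int_{\Omega\cap\{|x|<R/2\}}\frac{u^2}{1+|u|}
\le 8M\Big(\frac{\|u\|_2^2}{R^2}+\frac{K_R}{N}\Big).
\]
Let $N\to\infty$ and then $R\to\infty$. It follows that $u=0$. \qed

\section{Proof of Theorem A}\label{sA}

We check \eqref{hyp} with $k=d-d_H$. By \eqref{asym}, $\rho^{-\delta}C$ is bounded
on some boundary layer. It is bounded outside that layer because $C$ is bounded.
This gives the bound on $C$.

In the three cases $\Gamma$ is a $C^2$-hypersurface ($d_H=d-1$), a point
($d_H=0$), or the set $\overline\Pi\subset\R^m$ ($d_H=m$). In each case
$\Gamma\cap\{|x|\le R+1\}$ lies in finitely many Lipschitz images of a cube of
dimension $d_H$. It is therefore covered by $O(\eps^{-d_H})$ balls of radius
$\eps$, with a constant depending on $R$. The concentric balls of radius $2\eps$
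cover $L_{\eps,R}$. Hence $|L_{\eps,R}|\le K_R\eps^{d-d_H}$, and
Theorem~\ref{main} applies. \qed

\medskip\noindent\textbf{Other domains.}
The same covering works for Lipschitz domains and for locally finite unions of the
above boundaries of a given dimension. In particular it works for complements of
positively separated sets of points, which are also discussed in \cite{R1}. It works
for the complement of any nonempty closed convex set other than $\R^d$: the boundary
is then locally a Lipschitz graph or lies in an affine subspace of dimension $d_H$.

Finally, let $\Gamma$ be Ahlfors regular of dimension $d_H<d$. This means that
$\mathcal H^{d_H}(\Gamma\cap B(x,r))$ is comparable to $r^{d_H}$, uniformly for
$x\in\Gamma$ and $0<r\le1$. A maximal $\eps$-separated subset of
$\Gamma\cap\{|x|\le R+1\}$ then has $O(\eps^{-d_H})$ points, which again gives the
covering.

In all these cases $H$ is essentially self-adjoint whenever $\rho^{-\delta}C$ is
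bounded and $\delta\ge2-(d-d_H)/2$.

\section{The converse for $C^2$-domains}\label{sconv}

The next proposition contains the necessity statement of \cite[Theorem 3.2]{R1},
since \eqref{asym} implies its two-sided bound on $C$. We use Robinson's singular
function $v$. Correcting it by the Riesz representation theorem avoids his appeal to
the theory of Markov uniqueness.

\begin{proposition}
Let $\Omega$ be a $C^2$-domain and $0\le\delta<3/2$. Suppose that on some boundary
layer $c\rho^\delta I\le C\le c^{-1}\rho^\delta I$ with $c>0$, and that
$(\dv(\rho^{-\delta}C))\cdot\nabla\rho$ is bounded there. Then $H$ is not
essentially self-adjoint.
\end{proposition}

\begin{proof}
Take a ball $B$ centred at a point $x_0\in\Gamma$, and put $U=B\cap\Omega$. If $B$
is small, then on $U$ the hypotheses hold, $\rho<1$, and $\rho$ is $C^2$ with
$|\nabla\rho|=1$ and bounded Hessian \cite[Section 14.6]{GT}. Note that
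$\rho^{-\alpha}$ is integrable near a boundary point if and only if $\alpha<1$. On
$U$ define
\[
g=\int_\rho^1s^{-\delta}\,ds,\qquad X=-C\nabla g=\rho^{-\delta}C\nabla\rho .
\]
Then $g\in L^2(U)$, because $\delta<3/2$. Both $X$ and
\[
\dv X=(\dv(\rho^{-\delta}C))\cdot\nabla\rho+\tr(\rho^{-\delta}C\,D^2\rho)
\]
are bounded. Let $v=\chi g$, where $\chi\in C_c^\infty(B)$ is real and equals $1$
near $x_0$.

Let $V\subset L^2(\Omega)\cap W^{1,2}_{\rm loc}(\Omega)$ be the closure of the real
functions in $C_c^\infty(\Omega)$ for the Hilbert norm
$\|f\|_V^2=\int_\Omega(|\nabla f|_C^2+f^2)$. For real
$\varphi\in C_c^\infty(\Omega)$, integration by parts gives
\[
\int_\Omega v\,(H+1)\varphi
=\int_U\Big(g\,C\nabla\chi\cdot\nabla\varphi+\big(\dv(\chi X)+v\big)\varphi\Big).
\]
The right side is bounded by a multiple of $\|\varphi\|_V$. So there is $w\in V$
for which it equals $\langle w,\varphi\rangle_V=\int_\Omega w\,(H+1)\varphi$ for
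all such $\varphi$. Thus $v-w\in\ker(H^*+1)$, and it suffices to show that
$v\notin V$.

If $\delta\ge1$, then $|\nabla v|_C^2\ge c\rho^{-\delta}$ near $x_0$, and this is
not integrable. If $\delta<1$, then
\[
\int_U|\nabla f|\le\Big(c^{-1}\int_U\rho^{-\delta}\Big)^{1/2}\|f\|_V ,
\]
so convergence in $V$ implies convergence in $W^{1,1}(U)$. Hence every $f\in V$ has
zero trace on $\Gamma$ near $x_0$, whereas $v$ has trace $1/(1-\delta)$ there.
\end{proof}

Combined with Theorem~\ref{main}, this shows that under the hypotheses of
\cite[Theorem 3.2]{R1}, $H$ is essentially self-adjoint if and only if
$\delta\ge3/2$.

\section*{Appendix: interior regularity}

The inclusion $\ker(H^*+1)\subset W^{1,2}_{\rm loc}(\Omega)$ is standard, and is
taken as known in \cite{R1,R2}. Here is a proof. Let $B$ be a ball with
$\overline B\subset\Omega$, and put $P=-\dv(C\nabla)+1$ and
$W=W^{2,2}(B)\cap W^{1,2}_0(B)$. Since $C$ is Lipschitz and uniformly elliptic on
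$\overline B$, the operator $P$ maps $W$ onto $L^2(B)$
\cite[Theorems 8.3 and 8.12]{GT}.

Let $u\in\ker(H^*+1)$, $\chi\in C_c^\infty(B)$ and $\varphi\in W$, all real.
Mollifying $\chi\varphi$ shows that $\int uP(\chi\varphi)=0$, that is,
\[
\int_B\chi u\,P\varphi
=\int_Bu\,\big(2C\nabla\chi\cdot\nabla\varphi+\varphi\dv(C\nabla\chi)\big).
\]
The right side is a bounded functional of $\varphi\in W^{1,2}_0(B)$. By the Riesz
theorem there is $w\in W^{1,2}_0(B)$ for which it equals
$\int_B(C\nabla w\cdot\nabla\varphi+w\varphi)=\int_Bw\,P\varphi$ for all
$\varphi\in W$. As $P$ is onto, $\chi u=w\in W^{1,2}_0(B)$. \qed

\end{document}
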